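# A short proof of the Evink–van der Heiden–Top theorem on $y^2=x(x^2-p^2)(x^2-4p^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evink, van der Heiden and Top found three sets of primes $p$ for which the Jacobian of this curve has rank zero and nontrivial Shafarevich–Tate group. Their proof uses Selmer groups over quadratic fields, Rédei reciprocity and Magma. We prove the same theorem by hand, using one 2-descent over $\mathbb Q$, one polynomial identity and quadratic reciprocity.

## 1. Introduction

For a nonzero integer $d$, let $J_d$ be the Jacobian of
$$C_d:\quad y^2=\prod_{j=-2}^{2}(x-jd)=x(x^2-d^2)(x^2-4d^2).$$

**Theorem** ([EHT, Theorems 2.4–2.6]). *Let $p$ be a prime satisfying one of the following conditions.*

1. *$p\equiv23\pmod{48}$.*
2. *$p\equiv17\pmod{24}$, and $p$ does not split completely in $\mathbb Q(\sqrt[4]2)$.*
3. *$p\equiv1\pmod{24}$, and one of the following holds:*
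   - *(a) $p$ splits completely in $\mathbb Q(\sqrt[4]2)$ but not in $\mathbb Q(\sqrt{1+\sqrt3})$;*
   - *(b) $p\equiv1\pmod{48}$, and $p$ splits completely in $\mathbb Q(\sqrt{1+\sqrt3})$ but not in $\mathbb Q(\sqrt[4]2)$;*
   - *(c) $p\equiv25\pmod{48}$, and $p$ splits completely in neither field.*

*Then $J_p(\mathbb Q)=J_p[2]\cong(\mathbb Z/2)^4$. The group $\text{Ш}(J_p/\mathbb Q)[2]$ is isomorphic to $(\mathbb Z/2)^2$ in cases 1 and 2, and to $(\mathbb Z/2)^4$ in case 3.*

**Previous work.** Van der Heiden [H] computed the 2-Selmer group of $J_p$ over $\mathbb Q$. For the primes above it gives only the rank bounds 2, 2 and 4. Evink [E] and Evink–van der Heiden–Top [EHT] obtain rank zero by also computing the 2-Selmer group of $J_1$ over $\mathbb Q(\sqrt{\pm p})$. I know of no simpler proof than theirs.

In [EHT], genus theory provides a basis of the $S$-units modulo squares. Rédei reciprocity then reduces the local behaviour of that basis to $4+4+16$ cases. One case is worked out in the paper, three are referred to [E], and twenty are computed with Magma.

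**What is new.** The statement is unchanged; the contribution is the proof. If $J_p$ has positive rank, some nonzero 2-torsion point $T$ is the trace of a point $R$ defined over $\mathbb Q(\sqrt{\pm p})$. Modulo the ramified prime, $R$ becomes a half of $T$, and such halves are given by an explicit formula. Quadratic reciprocity then gives a contradiction.

We need no Selmer group over a quadratic field, no class groups or units, no Rédei symbols, no Cassels–Tate pairing and no computer. Conditions (a)–(c) turn out to say that a single $4\times4$ matrix is invertible. No result of [E], [H] or [EHT] is assumed.

**Credit.** The descent in §3 follows the usual method, and its two 2-adic points are taken from [EHT]. Relating traces to twists is a classical idea; see Kramer [Kr]. Lemma 4 is the reciprocity step familiar from the Lind–Reichardt curve. The halving formula in Lemma 5 is a special case of Zarhin's [Z]. All of these steps are proved below.

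## 2. Standard facts and notation

Let $F$ be a perfect field of characteristic not 2. Let $A$ be the Jacobian of $y^2=\prod_j(x-a_j)$, with five distinct roots $a_j\in F$, and put $T_j=[(a_j,0)-\infty]$. We use the following standard facts; see [CF] and [S], and [Ka, Appendix] for (F4).

**(F1)** The $T_j$ generate the $\mathbb F_2$-space $A[2]$, with the single relation $\sum T_j=0$. Each nonzero point of $A(F)$ is $[D-2\infty]$ for a unique effective divisor $D=P_1+P_2$, and $D$ is $F$-rational.

**(F2)** There is a homomorphism $\delta:A(F)\to(F^*/F^{*2})^5$ with kernel $2A(F)$, compatible with field extension. The five coordinates of each value have product 1. Every point of $A(F)$ is represented by an $F$-rational divisor $\sum m_P(P-\infty)$ with all $P$ non-Weierstrass, and the $j$-th coordinate of its image is $\prod(x(P)-a_j)^{m_P}$. Also $\delta(T_i)_j=a_i-a_j$ for $j\ne i$.

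**(F3)** Let $F=\mathbb Q$. The group $L_q=\delta(A(\mathbb Q_q))$ has dimension 4 for odd primes $q$, and dimension 6 for $q=2$. Put $L_\infty=\delta(A(\mathbb R))$. The Selmer group $\mathrm{Sel}$ consists of the elements of $(\mathbb Q^*/\mathbb Q^{*2})^5$ that lie in $L_v$ at every place $v$, and $\mathrm{Sel}/\delta(A(\mathbb Q))\cong\text{Ш}(A/\mathbb Q)[2]$.

**(F4)** The torsion of $A(\mathbb Q)$ injects into $A(\mathbb F_q)$ for every odd prime $q$ of good reduction.

Call $D=P_1+P_2$ *general* if neither point is a Weierstrass point. In that case put $u_D=(x-x(P_1))(x-x(P_2))$, so that $\delta([D-2\infty])_j=u_D(a_j)$.

**Lemma 1.** *Let $F$ be a finite extension of $\mathbb Q_q$ and let the $a_j$ be integral. Let $I$ index all the roots in one residue class. Then $\prod_{j\in I}\delta(R)_j$ has even valuation for every $R\in A(F)$.*

*Proof.* Norms preserve evenness of valuations. By (F2) it therefore suffices to show that $\theta=\prod_{j\in I}(x-a_j)$ has even valuation in $F'$ whenever $(x,y)$ is a non-Weierstrass point over a finite extension $F'$. If $v(x)<0$, every factor has valuation $v(x)$, which is even because $5v(x)=2v(y)$. If $v(x)\ge0$, then $\theta$ or $y^2/\theta$ is a unit. ∎

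From now on $p$ is as in the Theorem. Choose $d=\pm p$ with $d\equiv1\pmod 8$, so that $J_d=J_p$. Write $C=C_1$, $J=J_1$ and $f=x(x^2-1)(x^2-4)$.

Let $\delta_d$ be the map $\delta$ for the roots $a_j=jd$, in the order $j=-2,\dots,2$. Over a field in which $d'/d$ is a square, scaling $x$ by $d'/d$ identifies $(J_d,\delta_d,T_j)$ with $(J_{d'},\delta_{d'},T_j)$.

We also use two elementary facts about $\sqrt2\in\mathbb F_p$.

- The element $2+\sqrt2$ is a square if and only if $p\equiv\pm1\pmod{16}$. Indeed it equals $(\zeta+\zeta^{-1})^2$ for some $\zeta\in\overline{\mathbb F}_p$ of order 16.
- If $p\equiv1\pmod8$, then $\sqrt{-1}$ is a square in $\mathbb F_p$, and $p$ splits completely in $\mathbb Q(\sqrt[4]2)$ if and only if $\sqrt2$ is a square.

## 3. The descent over $\mathbb Q$

Let $t$ be the restriction of $\delta_1$ to $J[2]$, taken over $\mathbb Q$. On a basis it is given by
$$\begin{aligned}
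t(T_{-1})&=(1,-6,-1,-2,-3), &\quad t(T_0)&=(2,1,1,-1,-2),\\
t(T_1)&=(3,2,1,-6,-1), & t(T_2)&=(1,3,2,1,6).
\end{aligned}$$
The first and third entries show that $t$ is injective.

Let $V$ be the group of those $T\in J[2]$ for which all entries of $t(T)$ are squares modulo $p$. By (F2), $V=J[2]\cap2J(\mathbb F_p)$. We read off:

| $p \bmod 24$ | squares mod $p$ in $\langle-1,2,3\rangle$ | $V$ |
|---|---|---|
| $1$ | all | $J[2]$ |
| $17$ | $\langle-1,2\rangle$ | $\{0,\ T_0,\ T_{-1}+T_2,\ T_{-2}+T_1\}$ |
| $23$ | $\langle2,3\rangle$ | $\{0,\ T_2,\ T_0+T_1,\ T_{-2}+T_{-1}\}$ |

**Proposition 2.** *The Selmer group of $J_d$ is $\delta_d(J_d[2])\oplus t(V)$.*

*Proof.* The entry $\delta_d(T_i)_j$ has odd valuation at $p$ exactly when $j\ne i$. These parity vectors span a space of dimension 4, so $\delta_d(J_d[2])$ maps isomorphically onto $L_p$. Hence $\mathrm{Sel}=\delta_d(J_d[2])\oplus S$, where $S$ consists of the Selmer elements that are trivial at $p$. We show that $S=t(V)$.

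*Proof that $S\subseteq t(V)$.* By Lemma 1, elements of $S$ have entries in $\langle-1,2,3\rangle$. We identify this group with $\mathbb Q_2^*/\mathbb Q_2^{*2}$.

Since $d$ is a 2-adic square, $L_2$ contains $t(J[2])$. The values $f(6)=64\cdot105$ and $f(7)=16\cdot945$ are 2-adic squares, so $L_2$ also contains
$$w=(8,7,6,5,4)=(2,-1,6,-3,1),\qquad w'=(9,8,7,6,5)=(1,2,-1,6,-3).$$
By Lemma 1 at 3, the map $e\mapsto(v_3(e_0),v_3(e_{-1}e_2))\bmod2$ vanishes on $t(J[2])$ and on $S$. It sends $w$ and $w'$ to $(1,0)$ and $(0,1)$. As $\dim L_2=6$, its kernel on $L_2$ is exactly $t(J[2])$. Thus $S\subseteq t(J[2])$, and triviality at $p$ gives $S\subseteq t(V)$.

*Proof that $t(V)\subseteq S$.* At a prime $q\nmid6p$, Lemma 1 and $\dim L_q=4$ show that $L_q$ consists of all unit vectors with product 1. It therefore contains $t(V)$. The local condition also holds wherever $d$ is a square, and wherever $t(V)$ is trivial. This covers $2$, $p$ and $\infty$, and it covers $3$ unless $p\equiv17\pmod{24}$.

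In that last case $L_3=\delta_{-1}(J_{-1}(\mathbb Q_3))$. The vector $t(T_{-1}+T_2)=(1,-2,-2,-2,-2)$ is trivial at 3. The points of $C_{-1}(\mathbb Q_3)$ with $x=2$ and $x=5$ give
$$(24,1,2,3,4)\cdot(3,4,5,6,7)=(-1,1,1,-1,1)=t(T_0)$$
modulo 3-adic squares. So $t(V)$ lies in $L_3$. ∎

Modulo 5, the curve $C_d$ is $y^2=x^5-x$. For $x\in\mathbb F_{25}\setminus\mathbb F_5$, the element $b=x^5-x$ satisfies $b^5=-b$. Thus $b^{12}=-1$, and $b$ is not a square. All $\mathbb F_{25}$-points are therefore Weierstrass points, so $J_d(\mathbb F_5)=J_d[2]$ by (F1). By (F4), the torsion subgroup of $J_d(\mathbb Q)$ is $J_d[2]$.

**It remains to prove that $J_d(\mathbb Q)$ has rank zero.** Proposition 2 and (F3) will then give $\text{Ш}(J_p/\mathbb Q)[2]\cong V$, as the Theorem asserts.

## 4. Traces and halves

Let $K=\mathbb Q(\sqrt d)$ and $\mathfrak p=(\sqrt d)$. A bar denotes conjugation in $K$, and a tilde denotes reduction modulo $\mathfrak p$. Conjugation acts trivially on the residue field $\mathbb F_p$.

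**Lemma 3.** *If $J_d(\mathbb Q)$ has positive rank, there are $R=[D-2\infty]\in J(K)$ and $0\ne T\in V$ with*
$$R+\bar R=T,\qquad 2\tilde R=T.$$
*Both $D$ and $\tilde D$ are general.*

*Proof.* By Proposition 2 there are $P\in J_d(\mathbb Q)$ and $0\ne T'\in V$ with $\delta_d(P)=t(T')$.

The isomorphism $(x,y)\mapsto(x/d,\ y/(d^2\sqrt d))$ identifies $J_d(\mathbb Q)$ with $\{Q\in J(K):\bar Q=-Q\}$. Over $K$ we have $\delta_1(P+T')=1$, so $P+T'=2R$ for some $R\in J(K)$. Then $T=R+\bar R$ satisfies $2T=0$.

If $T=0$, then $R\in J_d(\mathbb Q)$ and $t(T')=\delta_d(P)=\delta_d(T')$. This contradicts the directness of the sum in Proposition 2, so $T\neq0$. Reduction gives $2\tilde R=T$, and hence $T\in V$.

Write $T=[W+W'-2\infty]$ with distinct Weierstrass points $W,W'$, and write $\tilde D=P_1+P_2$. If $P_2$ were a Weierstrass point, then $T=2\tilde R=[2P_1-2\infty]$. Uniqueness in (F1) would give $2P_1=W+W'$, which is impossible. So $\tilde D$ is general, and therefore $D$ is too. ∎

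In particular, $u_D$ is $\mathfrak p$-integral and reduces to $u_{\tilde D}$, and its values at the roots are $\mathfrak p$-units.

**Lemma 4.** *Let $\xi\in K^*$ be a $\mathfrak p$-unit with even valuation at every inert prime. Suppose $\xi\bar\xi=mc^2$, where $c\in\mathbb Q$ and $m$ is an integer whose prime factors all split in $K$. Then $|c|$ is a nonzero square modulo $p$.*

*Proof.* Clearly $v_p(c)=0$. If $q$ is inert, then $v_q(c)=v_q(\xi)$ is even. If $q$ splits, then $q$ is a square modulo $p$ by quadratic reciprocity. ∎

**Lemma 5.** *Consider a genus two curve $y^2=z\,g(z)$ over $F$, where $g=\prod_{a=1}^4(z+n_a)$ and $n_a\in F$. Let $T=[(0,0)-\infty]$.*

*(i) Let $D,D'$ be general divisors such that $D+D'$ is $F$-rational and $[D+D'-4\infty]=T$. Then there is $\ell\in F[z]$ of degree at most 1 with*
$$u_Du_{D'}=g-z\ell^2.\tag{1}$$

*(ii) Suppose $u^2=g-z\ell^2$ in $F[z]$, with $u$ monic quadratic, $\deg\ell\le1$ and all $u(-n_a)\neq0$. Then there are square roots $r_a\in F$ of the $n_a$ such that*
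$$\ell(-n_a)=\prod_{b\ne a}(r_a+r_b),\qquad u(-n_a)=r_a\,\ell(-n_a).\tag{2}$$

*Proof.* (i) The divisor $D+D'+(0,0)-5\infty$ is the divisor of a function over $F$. This function has a pole of order 5 at $\infty$, no other pole, and a zero at $(0,0)$. After scaling it is therefore $y-z\ell(z)$. Its norm to $F(z)$ is $zg-z^2\ell^2$, which is monic and has the same roots, with multiplicity, as $z\,u_Du_{D'}$.

(ii) We have $u(-n_a)^2=n_a\ell(-n_a)^2$, so $r_a=u(-n_a)/\ell(-n_a)$ is a square root of $n_a$. The monic quartic $h(s)=u(-s^2)+s\,\ell(-s^2)$ vanishes at the four distinct points $-r_a$. Hence $h(s)=\prod_b(s+r_b)$. Evaluate at $s=r_a$ and divide by $2r_a$. ∎

For the rest of the paper, suppose that the rank is positive, and take $R$, $D$ and $T$ from Lemma 3. We derive a contradiction in each case.

## 5. The case $p\equiv1\pmod{24}$

Let $\lambda:\mathbb F_p^*\to\mathbb F_2$ be the Legendre symbol, written additively. It vanishes on $-1$, $2$, $3$ and $\sqrt{-1}$. Put
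$$\alpha=\lambda(2+\sqrt2),\qquad\beta=\lambda(1+\sqrt2),\qquad\gamma=\lambda(1+\sqrt3).$$
Since $\alpha+\beta=\lambda(\sqrt2)$, the three hypotheses read as follows:

- (a) $\alpha=\beta$ and $\gamma=1$;
- (b) $(\alpha,\beta,\gamma)=(0,1,0)$;
- (c) $(\alpha,\beta,\gamma)=(1,0,1)$.

These are exactly the solutions of
$$\alpha\beta+\beta+\gamma=1.\tag{3}$$

**The matrix.** For distinct $i,j,k\in\{-2,\dots,2\}$ define
$$s(i,j,k)=\lambda\big(\sqrt{i-j}+\sqrt{i-k}\big),\qquad B_{ij}=\sum_{k\ne i,j}s(i,j,k),\qquad B_{ii}=0.$$
The choice of square roots does not matter, because $\lambda(-1)=\lambda(k-j)=0$.

If $X^2+Y^2=Z^2$, then $2(X+Z)(Y+Z)=(X+Y+Z)^2$. Taking $X^2=i-j$, $Y^2=j-k$ and $Z^2=i-k$ gives
$$s(i,j,k)=\lambda(X+Z)=\lambda(Y+Z)=\lambda\big(\sqrt{-1}\,(Y+Z)\big)=s(k,j,i).$$
So $s$ is symmetric in all three arguments. For a triple with consecutive gaps $a$ and $b$, in either order, it equals $\lambda(\sqrt a+\sqrt{a+b})$. The gaps $(1,1)$, $(2,2)$, $(1,2)$, $(1,3)$ thus give $\beta$, $\alpha$, $\gamma$, $0$ respectively. On the indices $-2,-1,1,2$ we obtain
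$$(B_{ij})=\begin{pmatrix}0&\beta+\gamma&0&\alpha\\ \beta+\gamma&0&\beta&0\\ 0&\beta&0&\beta+\gamma\\ \alpha&0&\beta+\gamma&0\end{pmatrix}.$$
Its determinant in $\mathbb F_2$ is $\alpha\beta+\beta+\gamma$. By (3), the matrix is invertible.

**A vector in its kernel.** Write $T=\sum_{i\in I}T_i$ with $\emptyset\ne I\subseteq\{-2,-1,1,2\}$. Put $m_{ij}=i-j$ for $j\ne i$, and $m_{ii}=\prod_{k\ne i}(i-k)$. Then $m_{ij}$ represents $t(T_i)_j$.

Since $V=J[2]$, we can choose $H_i\in J(\mathbb F_p)$ with $2H_i=T_i$. Its divisor is general, by the last paragraph of the proof of Lemma 3. Apply Lemma 5 over $\mathbb F_p$, with $z=x-i$ and with both divisors equal to that of $H_i$. Formula (2) gives
$$\lambda(\delta_1(H_i)_j)=\lambda(\sqrt{m_{ij}})+B_{ij}\tag{4}$$
for $j\neq i$. Summing over $j\ne i$ proves (4) for $j=i$ too, because each $s(i,j,k)$ then occurs twice.

Fix $j$, and put $\xi=u_D(j)$ and $m=\prod_{i\in I}m_{ij}$. The point $\tilde R-\sum_{i\in I}H_i$ lies in $J[2]$, on which $\delta_1$ is trivial over $\mathbb F_p$. So (4) gives
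$$\lambda(\tilde\xi)=\lambda(\sqrt m)+\sum_{i\in I}B_{ij}.$$

On the other hand, the rational divisor $D+\bar D-4\infty$ represents $T$. Hence $\xi\bar\xi=mc^2$ for some rational $c>0$. The primes 2 and 3 split in $K$, so Lemma 1 shows that $\xi$ has even valuation at every inert prime. By Lemma 4, $\lambda(c)=0$. Reducing $\xi\bar\xi=mc^2$ gives $\tilde\xi=\pm c\sqrt m$, and therefore
$$\lambda(\tilde\xi)=\lambda(\sqrt m).$$

Thus $\sum_{i\in I}B_{ij}=0$ for every $j$, contradicting invertibility. This proves case 3. ∎

## 6. The cases $p\equiv23$ and $17\pmod{24}$

There are three possibilities for $T$ in each case. For each of them, the table gives a coordinate $z$ and a polynomial $g=\prod(z+n_a)$ such that $zg(z)/f(x)$ is a square.

| $p\bmod 24$ | $T$ | $z$ | $(n_1,n_2,n_3,n_4)$ | $zg(z)/f(x)$ |
|---|---|---|---|---|
| 23 | $T_2$ | $x-2$ | $(1,2,3,4)$ | $1$ |
| 23 | $T_0+T_1$ | $4(1-x)/x$ | $(2,4,6,8)$ | $16^2/x^6$ |
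| 23 | $T_{-2}+T_{-1}$ | $-6(x+2)/(x+1)$ | $(6,8,9,12)$ | $36^2/(x+1)^6$ |
| 17 | $T_0$ | $x$ | $(1,-2,-1,2)$ | $1$ |
| 17 | $T_{-1}+T_2$ | $2(x-2)/(x+1)$ | $(-2,4,1,-8)$ | $36^2/(x+1)^6$ |
| 17 | $T_{-2}+T_1$ | $-2(x+2)/(x-1)$ | $(2,-4,-1,8)$ | $36^2/(x-1)^6$ |

After rescaling $y$, the curve $C$ becomes $y^2=zg(z)$ over $\mathbb Z[1/6]$, and $T$ becomes $[(0,0)-\infty]$. The divisor $D$ is unchanged, because $2\infty$ is a canonical divisor in both models.

Let $u=u_D$ in the coordinate $z$. By (1), $u\bar u=g-z\ell^2$ with $\ell\in\mathbb Q[z]$. Put
$$\xi=u(-n_1)u(-n_2),\qquad c=\ell(-n_1)\ell(-n_2).$$
Then $\xi$ is a $\mathfrak p$-unit, and $\xi\bar\xi=n_1n_2c^2$.

**Step 1: $c$ is a square modulo $p$.** By Lemma 1, $\xi$ has even valuation at all primes not dividing 6. The prime 2 splits in $K$.

Suppose $p\equiv23\pmod{24}$. Then 3 also splits, so $|c|$ is a square by Lemma 4. As $K$ is imaginary, $u\bar u\ge0$ on $\mathbb R$. But $g<0$ on the interval $(-n_2,-n_1)$, so $\ell$ has no zero there. Hence $c>0$.

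Suppose $p\equiv17\pmod{24}$. Now 3 is inert, and $n_1n_2\in\{-2,-8\}$. The function $(z+n_1)/(z+n_2)$ equals $(x+1)/(x-2)$ in row 4, and $\pm1/x$ in rows 5 and 6. Evaluating it on $D$ shows that, modulo squares, $\xi$ is $\delta_1(R)_{-1}\delta_1(R)_2$ or $\delta_1(R)_0$. Both have even valuation at 3 by Lemma 1. So $|c|$ is a square by Lemma 4. Since $-1$ is a square modulo $p$, so is $c$.

**Step 2: $c$ is not a square modulo $p$.** By Gauss's lemma $\ell$ is $p$-integral, and reduction gives $\tilde u^2=g-z\tilde\ell^2$. By (2), there are square roots $r_a\in\mathbb F_p$ of the $n_a$ with
$$c\equiv(r_1+r_2)^2\,\Pi,\qquad\Pi=(r_1+r_3)(r_1+r_4)(r_2+r_3)(r_2+r_4).$$

Changing the sign of one $r_a$ multiplies $\Pi$, up to a square, by a product of two of the numbers
$$n_3-n_1,\quad n_4-n_1,\quad n_3-n_2,\quad n_4-n_2.$$
These four numbers have the same Legendre symbol. Indeed, they have no prime factors other than 2 and 3, they are positive in rows 1–3, and they have equal 3-adic valuations in each of rows 4–6.

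So we may choose the signs of the $r_a$ freely. Writing $\iota=\sqrt{-1}$, we find:

| row | $(r_1,r_2,r_3,r_4)$ | $\Pi$ |
|---|---|---|
| 1 | $(1,\sqrt2,\sqrt3,2)$ | $\tfrac32(1+\sqrt2+\sqrt3)^2\cdot(2+\sqrt2)$ |
| 3 | $(\sqrt2\sqrt3,\,2\sqrt2,\,3,\,2\sqrt3)$ | $6(1+\sqrt2)^2(\sqrt2+\sqrt3)^2\cdot(2+\sqrt2)$ |
| 4 | $(1,\iota\sqrt2,\iota,\sqrt2)$ | $-2(1+\sqrt2)^2\cdot\sqrt2$ |
| 5 | $(\iota\sqrt2,\,2,\,1,\,2\iota\sqrt2)$ | $18\iota(1+\iota\sqrt2)^2\cdot\sqrt2$ |

For row 2, multiply the roots of row 1 by $\sqrt2$. For row 6, multiply those of row 5 by $\iota$. This multiplies $\Pi$ by 4 and by 1 respectively.

Thus, up to a nonzero square, $\Pi$ is $2+\sqrt2$ when $p\equiv23\pmod{24}$, and $\sqrt2$ when $p\equiv17\pmod{24}$. In case 1 we have $p\equiv7\pmod{16}$, so $2+\sqrt2$ is not a square. In case 2, $\sqrt2$ is not a square by hypothesis.

Steps 1 and 2 contradict each other. This proves cases 1 and 2, and completes the proof of the Theorem. ∎
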